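\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathrm D}
\newcommand{\eps}{\varepsilon}
\newcommand{\jy}{\langle y\rangle}
\newcommand{\tV}{\widetilde V}
\newcommand{\tp}{\widetilde\phi}
\newcommand{\tw}{\widetilde w}
\newcommand{\tq}{\widetilde q}

\title[Stable blow-up of the apex dynamics]{Stable blow-up and rate selection in the $\theta$-dependent apex dynamics of the 3D axisymmetric Euler and 2D Boussinesq equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study solutions of the unified system $(Em)$ whose velocity is homogeneous of degree one, in the absence of walls. The cases $m=2$ and $m=1$ are the 3D axisymmetric Euler equations and the 2D inviscid Boussinesq equations. The linear strain of such a solution, its level $L$, is fixed by a solvability condition. Shi predicted from formal asymptotics and computations that $L\simeq(\kappa_m(T-t))^{-1}$, with an explicit $\kappa_m$. We prove this for every real $m\ge1$ and an open set of smooth angular profiles, including the logarithmic correction at $m=2$. For $m<2+2\sqrt3$ we show that, outside a meagre set of data of arbitrary size, every strain-dominated blow-up has this rate and is stable. Profiles of lower regularity at the symmetry plane give a continuum of further rates; for 3D Euler they fill the interval $(\frac43,\frac{16}3)$. For small meridian vorticity, an explicit criterion separates these blow-ups from a square-root singularity of the level.
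\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In \cite{Shi}, Shi considered the solutions of $(Em)$ that depend only on time and on the polar angle $\theta$ of the meridian plane. They obey a transport system for the squared swirl $\rho$ and an angular vorticity $\Omega$. The angular Biot--Savart law is solvable only if a weighted mean of $\Omega$ vanishes, and it leaves a constant $L(t)$ undetermined. Requiring the mean to stay zero determines $L$.

The main claim of \cite{Shi} is that $L$ can blow up in finite time with $L'/L^2\to\kappa_m$, where
\begin{equation}\label{eq:kappam}
\kappa_m=\frac{4m^2+2m-4}{m+1}\quad(1\le m\le2),\qquad
\kappa_m=\frac{2m(m+2)}{m+1}\quad(m\ge2).
\end{equation}
The evidence there is a formal derivation, numerical computations, and a reduction to two unproved hypotheses \cite[Propositions~4.2 and~4.4]{Shi}. A proof for an open set of data is the first open problem of that paper. We give such a proof and then determine how general the rate is.

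\subsection{Results}
\begin{itemize}
\item \emph{Stable blow-up} (Theorem~\ref{thm:main}). For every $m\ge1$, a nonempty open set of smooth profiles blows up with the rate \eqref{eq:kappam}. For 3D Euler, the strain $v_a$ and the swirl $u_a$ at the plane $\theta=0$ satisfy
\[
v_a=\frac1{8(T-t)}\Bigl(1+\frac{1+o(1)}{|\log(T-t)|}\Bigr),\qquad
u_a\sim c\Bigl(\frac{|\log(T-t)|}{T-t}\Bigr)^{1/4}.
\]
For Boussinesq, $v_a\sim(T-t)^{-1}$ and $u_a\sim c(T-t)^{-1/2}$.
\item \emph{An explicit criterion} (Theorem~\ref{thm:small}). For small meridian vorticity the outcome is read off from a quotient of two integrals of the data. The criterion also gives an open set of data with $L\sim c(T-t)^{-1/2}$.
\item \emph{A continuum of rates} (Corollary~\ref{cor:examples}). The rate depends on the H\"older regularity of the profile at the plane. Every rate in $(\frac43,\frac{16}3]$ occurs for $m=2$, and every rate in $(\frac12,1]$ occurs for $m=1$.
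\item \emph{Data of arbitrary size} (Theorem~\ref{thm:universal}). Let $m<2+2\sqrt3$. Outside a meagre set of smooth data, every blow-up in which the linear strain dominates has the rate $\kappa_m$ and is stable.
\item \emph{Extensions} (Section~\ref{sec:general}). The results hold for unequal scaling parameters, and for Euler flows with swirl in every odd dimension.
\end{itemize}
No numerical computation is used.

\subsection{Relation to other work}
The transport system, the level, the values \eqref{eq:kappam}, the correction at $m=2$ and the idea that the Taylor coefficients at the plane select the rate all come from \cite{Shi}. The square-root singularity was also observed there numerically. The new ingredients are a forward invariant region for the nonlinear flow, a closed asymptotic equation for the first Taylor coefficient of the vorticity, and an analyticity argument for genericity.

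Elgindi and Jeong \cite{EJ1,EJ2} proved blow-up of scale-invariant solutions in corner domains, where the angular Biot--Savart law has no kernel. Blow-up of linear velocity fields is elementary, because their strain can be prescribed freely; see Miller \cite{Miller}. In the solutions below the strain is determined by the data. Our small-vorticity limit, in which the flow is a pure strain, is in the spirit of the leading-order models of \cite{Elgindi,EK,BHI}. We treat the Lagrangian equations as an ODE in a Banach space, following Ebin and Marsden \cite{EM}.

Blow-up of the unforced Euler equations from smooth data without boundary has been reported in 2026 by OpenAI \cite{OpenAI}, by Alp\"oge, Buckmaster and Coiculescu \cite{ABC}, and, in the axisymmetric class, by Shao, Wei and Zhang \cite{SWZ}. Yang \cite{Yang} obtained a $C^1$ flow of finite energy whose strain grows like $(T-t)^{-1}$ while its vorticity stays bounded. These are multiscale constructions and do not concern the homogeneous class. Our solutions have infinite energy and are only Lipschitz at the origin, and we make no claim about data of finite energy.

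\subsection{Organization}
Section~\ref{sec:system} sets up the equations and the local theory. Section~\ref{sec:trap} constructs the invariant region, and Section~\ref{sec:rate} derives the rate. Sections~\ref{sec:small} and~\ref{sec:large} treat small vorticity and data of arbitrary size. Section~\ref{sec:general} contains the extensions and Section~\ref{sec:concl} the remaining questions.

\section{The homogeneous system in the slope variable}\label{sec:system}

Let $m\ge1$ be real and put
\[
n=m+1,\quad a=\frac{2m^2}n,\quad \beta=\frac{2(m-1)}n,\quad \sigma=a+\beta-2,\quad \nu=\sigma-\frac a2=\frac{m^2-4}{n}.
\]
Write $u^r=-rV$, $u^z=zG$, $\rho=U^2$ and $\D_t=\partial_t+u^r\partial_r+u^z\partial_z$. In the quadrant $r,z>0$, the system $(Em)$ is
\begin{equation}\label{eq:Em}
\begin{gathered}
\D_tu^r=-\mathsf p_r+r\rho,\qquad \D_tu^z=-\mathsf p_z,\qquad \D_t\rho=m^2V\rho,\\
\partial_r(r^{m-1}u^r)+\partial_z(r^{m-1}u^z)=0 .
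\end{gathered}
\end{equation}
Solutions are extended to the whole space by symmetry. For $m=2$ the swirl velocity is $rU$, and for $m=1$ the buoyancy is $r\rho$.

Let $V,G,\rho$ be bounded functions of $t$ and $y=z/r=\tan\theta$. Set
\[
\phi=\int_0^yV,\quad \chi=V_y,\quad \Psi=y\phi_y-\phi,\quad q=\rho_y,\quad \jy=(1+y^2)^{1/2}.
\]
Incompressibility gives $yG=n\phi-yV$, hence $\D_ty=n\phi$. The meridian vorticity is
\[
w:=\partial_ru^z-\partial_zu^r=\jy^2\chi-n\Psi .
\]
Since $\partial_ru^r+\partial_zu^z=(m-1)V$, taking the curl in \eqref{eq:Em} gives
\begin{equation}\label{eq:phys}
\rho_t+n\phi\rho_y=m^2V\rho,\qquad w_t+n\phi w_y=-(m-1)Vw-q .
\end{equation}
Conversely, \eqref{eq:phys} says that $\D_t(u^r,u^z)-(r\rho,0)$ is curl free. This field is homogeneous of degree one, so \eqref{eq:Em} holds with a pressure of degree two. System \eqref{eq:phys} is that of \cite[Proposition~3.8]{Shi}, with $\Omega=nw$ and $\mathcal W=n\phi/(2y)$.

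Put $k=y\jy^{-m-3}$. From $\Psi_y=y\chi$ we get $(\jy^{-n}\Psi)_y=kw$. As $\Psi=O(y)$, it follows that
\begin{equation}\label{eq:BS}
\int_0^\infty kw=0,\qquad \Psi=\jy^n\int_0^ykw=-\jy^n\int_y^\infty kw,\qquad \chi=\frac{w+n\Psi}{\jy^2}.
\end{equation}
Integrals without limits are over $(0,\infty)$. We normalize the level at the plane, $L=\mathcal W|_{\theta=0}$. Thus
\[
V=\tfrac2nL+\tV,\qquad n\phi=2Ly+n\tp,\qquad \tV=\int_0^y\chi,\qquad \tp=\int_0^y\tV .
\]
We write $v_a=V(t,0)=2L/n$ and, when $\rho(t,0)>0$, $u_a=\rho(t,0)^{1/2}$.

\emph{Spaces.} Let $\|f\|_p=\sup_{y>0}y^{-p}|f(y)|$. For $0<\alpha\le2$, let $\mathcal E_\alpha$ consist of the $f\in C[0,\infty]$ of the form
\[
f=f'(0)y+y^{1+\alpha}f^\sharp,\qquad f^\sharp\in C[0,\infty],
\]
with norm $\|f\|_0+|f'(0)|+\|f^\sharp\|_0$. Let $\mathcal A_\alpha$ consist of the $g\in C^1[0,\infty)$ with $\jy^2g_y\in\mathcal E_\alpha$, normed by $|g(0)|+\|\jy^2g_y\|_{\mathcal E_\alpha}$. The phase space is
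\[
X_\alpha=\Bigl\{(w,\rho)\in\mathcal E_\alpha\times\mathcal A_\alpha:\ \int kw=0\Bigr\}.
\]
Let $X_\infty\subset X_2$ be the Fr\'echet space of pairs for which $\rho$ and $w/\sin2\theta$ are smooth functions of $\sin^2\theta\in[0,1]$. These are the profiles that are smooth on the whole circle. A \emph{solution} is a continuous curve in $X_\alpha$, together with a continuous level $L$, that satisfies \eqref{eq:phys} along characteristics. We write
\[
A=w_y(0),\quad B=q_y(0),\quad \rho_0=\rho(0),\quad \tw=w-Ay,\quad \tq=q-By .
\]

\begin{lemma}[Biot--Savart estimates]\label{lem:BS}
Let $(w,\rho)\in X_\alpha$, $0<\eta<\min(\alpha,m)$ and $M=\|\tw\|_{1+\eta}$. With $C=C(m,\eta)$,
\begin{gather*}
|\chi|\le C\|w\|_0\jy^{-2},\qquad \|\tV\|_0\le C\|w\|_0,\qquad \|\chi\|_1\le C\|w\|_1,\\
|A|+\int k|w|\le CM,\qquad |\chi|\le CMy\jy^{\eta-2},\\
y|\tV|+|\tp|\le CM\min(y^3,y^{1+\eta}),\qquad |\chi-Ay|\le|\tw|+CM\min(y^3,y).
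\end{gather*}
\end{lemma}

\begin{proof}
Use the first formula for $\Psi$ in \eqref{eq:BS} when $y\le1$ and the second when $y\ge1$. For $p=0,1$ this gives $|\Psi|\le C\|w\|_p\min(y^{p+2},y^p)$, and the first line follows.

Since $\eta<m$, the function $ky^{1+\eta}$ is integrable. The solvability condition reads $A\int ky=-\int k\tw$, so $|A|\le CM$ and $|w|\le CM(y+y^{1+\eta})$. Hence $|\Psi|\le CM\min(y^3,y^{1+\eta})$. The remaining bounds follow from \eqref{eq:BS} and $\chi-Ay=(\tw-Ay^3+n\Psi)\jy^{-2}$.
\end{proof}

Define
\[
F_1=2(m+3)\int k\jy^{-2}w,\qquad Q=\int(nk'\tp+2k\tV)w,\qquad S=\int kq .
\]
The quantity $nF_1$ is $\partial F/\partial L$ in \cite{Shi}. We have $yk'=-(m+2)k+(m+3)k\jy^{-2}$. Together with $\int(y^2k)'=0$, this gives
\begin{equation}\label{eq:I}
2(m+3)\int ky\jy^{-2}=2mI,\qquad I:=\int ky .
\end{equation}

\begin{proposition}[The level and local well-posedness]\label{prop:lwp}
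Every solution satisfies $LF_1+Q=S$. A datum in $X_\alpha$ with $F_1\ne0$ generates a unique local solution in both time directions, which depends continuously on the datum. It continues as long as its norm and $1/|F_1|$ stay bounded. Data in $X_\infty$ remain in $X_\infty$ during this time, with continuous dependence in $X_\infty$.
\end{proposition}

\begin{proof}
Let $Y(t,\xi)$ be the flow of $n\phi$, and put $J=Y_\xi$ and $\omega=w\circ Y$. With $\rho^{\rm in}$ the initial profile, $\rho\circ Y=\rho^{\rm in}J^{a/2}$, and \eqref{eq:phys} becomes
\begin{equation}\label{eq:lagr}
J_t=nV(Y)J,\qquad \omega_t=-(m-1)V(Y)\omega-J^{-1}\partial_\xi(\rho^{\rm in}J^{a/2}).
\end{equation}
Changing variables to $\xi$ in the integral gives, with a constant $c_m$,
\begin{equation}\label{eq:dconstraint}
\frac d{dt}\int kw=\int(n\phi k'+2Vk)w-S=LF_1+Q-S+c_mL\int kw .
\end{equation}
This proves the first claim.

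Now regard \eqref{eq:lagr} as an equation for $(J,\omega)\in\mathcal A_\alpha\times\mathcal E_\alpha$ with $\inf J>0$, where $Y=\int_0^\xi J$ and $L=(S-Q)/F_1$. To define it off the constraint, fix a smooth $\vartheta(\xi)$ equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$, and set
\[
\Psi\circ Y=\langle Y\rangle^n\Bigl(\int_0^\xi-\vartheta\int_0^\infty\Bigr)k(Y)\,\omega J\,d\xi' .
\]
The functions $g\in C[0,\infty]$ for which $(g-g(0))/\xi^2$ extends continuously to $0$ form a Banach algebra. It acts boundedly on $\mathcal E_\alpha$ and contains $\mathcal A_\alpha$, $Y/\xi$ and $\langle Y\rangle/\langle\xi\rangle$. The averages $\xi^{-3}\int_0^\xi\xi'^2(\cdot)$ and $\xi^n\int_\xi^\infty\xi'^{-n-1}(\cdot)$ are bounded on $C[0,1]$ and on $C[1,\infty]$ respectively. Hence $\Psi\circ Y\in\mathcal E_\alpha$, $V\circ Y\in\mathcal A_\alpha$ and the numbers $F_1,Q,S$ depend smoothly on $(J,\omega,\rho^{\rm in})$.

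So \eqref{eq:lagr} is a smooth ODE. Its right-hand side is Lipschitz on bounded sets on which $J$ and $|F_1|$ are bounded below. By \eqref{eq:dconstraint} it preserves $\int kw=0$. Composition with $Y^{-1}$ is continuous in our norms, because $[0,\infty]$ is compact. Finally, $\log J$ and $\partial_\xi\log J$ are the time integrals of $nV(Y)$ and $n\chi(Y)J$. Bounds on $L$ and on the Eulerian norm therefore bound the Lagrangian state, which gives the continuation criterion.

For smooth data put $\zeta=\sin^2\theta$ and $\mathsf w=nw/\sin2\theta$. With $\D_t=\partial_t+4\zeta(1-\zeta)\mathcal W\partial_\zeta$ the system is
\begin{gather*}
\D_t\rho=m^2V\rho,\qquad \D_t\mathsf w=-\bigl(2(1-2\zeta)\mathcal W+(m-1)V\bigr)\mathsf w-n(1-\zeta)\rho_\zeta,\\
4\zeta^{3/2}(1-\zeta)^{(m+2)/2}\mathcal W_\zeta=\int_0^\zeta\zeta'^{1/2}(1-\zeta')^{m/2}\mathsf w\,d\zeta',
\end{gather*}
and $V=\frac2n(\mathcal W+2\zeta(1-\zeta)\mathcal W_\zeta)$. The integral vanishes at $\zeta=1$, so $\mathcal W_\zeta$ is a Hardy average of $\mathsf w$ at both ends. Hence $\|\mathcal W_\zeta\|_{C^i}+\|V_\zeta\|_{C^i}\le C_i\|\mathsf w\|_{C^i}$, and the same Lagrangian construction works for $(\mathsf w,\rho)\in C^i\times C^{i+1}$. Differentiating the two transport equations gives a linear Gronwall inequality for this norm. For $i=0$ its coefficients depend only on $\|V\|_0$ and $\|\rho\|_0$, and for $i\ge1$ only on $|L|$ and the norm of order $i-1$. Thus smoothness persists.
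\end{proof}

\section{A trapping region}\label{sec:trap}

\emph{Exponents.} From now on we fix
\begin{equation}\label{eq:exponents}
\max(0,-\nu/2)<\alpha\le2,\qquad \delta=\min(\alpha,m),\qquad \kappa=\sigma+2\delta,
\end{equation}
and we set $j=1$ if $\alpha=m$ and $j=0$ otherwise. Then $\kappa>a/2$, and $\kappa=\kappa_m$ when $\alpha=2$.

We need two auxiliary exponents $0<\eta<\delta\le\bar\alpha\le\alpha$. Take $\bar\alpha=\alpha$ if $\alpha\le m$, and $\bar\alpha>m$ if $\alpha>m$. Choose $\eta$ and $\bar\alpha$ so close to $\delta$ that
\begin{equation}\label{eq:gap}
\kappa_\eta:=\sigma+2\eta,\qquad g:=2\kappa_\eta-a>2(\bar\alpha-\eta),\qquad \bar\alpha-\eta<1 .
\end{equation}
If $2\delta>|\nu|$, we also require $2\eta>|\nu|$.

\emph{The time $\tau$.} Where $L>0$ we use $\tau=\int L\,dt$ as time and $\ell=1/L$ as unknown. We include a parameter $\eps\in[0,1]$ and write $\ell_\eps=\eps^2\ell$, $\mathsf v=2y+n\ell_\eps\tp$ and $\D=\partial_\tau+\mathsf v\partial_y$:
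\begin{equation}\label{eq:tau}
\begin{gathered}
\D\rho=(a+m^2\ell_\eps\tV)\rho,\qquad \D w=-(\beta+(m-1)\ell_\eps\tV)w-\ell q,\\
\ell\,(S-\eps^2Q)=F_1 .
\end{gathered}
\end{equation}
If $\eps>0$ and $\ell>0$, then $(\eps w,\rho)$ solves \eqref{eq:phys} with $L=1/(\eps\ell)$ and $dt=\eps\ell\,d\tau$.

System \eqref{eq:tau} makes sense for either sign of $\ell$. The proof of Proposition~\ref{prop:lwp} applies to it, with $S-\eps^2Q$ in place of $F_1$. In particular, $\ell$ depends continuously in $C^1_{\rm loc}$ on the datum and on $\eps$. Primes on time-dependent quantities now denote $\tau$-derivatives. Put
\[
R=\|\rho\|_0^{1/2},\quad h=|\ell_\eps|\,\|\tV\|_0,\quad M_s=\|\tw\|_{1+s},\quad P_s=\|\tq\|_{1+s},
\]
and $M=M_\eta$, $P=P_\eta$.

\begin{lemma}[Differential inequalities]\label{lem:ineq}
The transport equations in \eqref{eq:tau} imply $|R'-\frac a2R|\le ChR$ and
\begin{equation}\label{eq:jet}
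A'=-(\beta+2)A-\ell B,\qquad B'=(a-4)B+m^2\ell_\eps\rho_0A .
\end{equation}
Moreover, for $\eta\le s\le\alpha$ and almost every $\tau$,
\begin{align}
\|w\|_p'&\le(-\beta-2p+Ch)\|w\|_p+|\ell|\|q\|_p\qquad(p=0,1),\label{eq:wp}\\
\|q\|_p'&\le(a-2-2p+Ch)\|q\|_p+C|\ell_\eps|R^2\|w\|_{\max(p,0)}\qquad(p=-2,\dots,1),\label{eq:qp}\\
M_s'&\le(-\beta-2-2s+Ch)M_s+|\ell|P_s+C|\ell_\eps||A|M,\label{eq:Ms}\\
P_s'&\le(a-4-2s+Ch)P_s+C|\ell_\eps|\bigl(R^2M_s+(R^2+\|q\|_1)M\bigr).\label{eq:Ps}
\end{align}
\end{lemma}

\begin{proof}
Differentiating the equation for $\rho$ gives
\[
\D q=(a-2+(m^2-n)\ell_\eps\tV)q+m^2\ell_\eps\rho\chi .
\]
Divide the equations for $w$ and $q$ by $y$ and let $y\to0$. Since $\chi/y\to A$, this gives \eqref{eq:jet}. Subtracting the linear parts, we obtain
\begin{align*}
\D\tw={}&-(\beta+(m-1)\ell_\eps\tV)\tw-\ell\tq-\ell_\eps A\bigl((m-1)y\tV+n\tp\bigr),\\
\D\tq={}&(a-2+(m^2-n)\ell_\eps\tV)\tq+\ell_\eps B\bigl((m^2-n)y\tV-n\tp\bigr)\\
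&+m^2\ell_\eps\bigl((\rho-\rho_0)\chi+\rho_0(\chi-Ay)\bigr).
\end{align*}
Along characteristics, $\D\log y=2+O(h)$. Divide each equation by the relevant power of $y$ and apply Lemma~\ref{lem:BS}. Here we use $|B|\le\|q\|_1$, $|\rho-\rho_0|\le\|q\|_1y^2$ and $\min(y^3,y^{1+\eta})\le y^{1+s}$.
\end{proof}

For $B\ne0$ define
\[
\lambda=\frac M{|B|},\quad E_1=\frac P{|B|},\quad E_2=\eps\lambda R,\quad E_3=\eps^2\lambda(\|w\|_0+M),\quad E_4=\eps^2\lambda^2\|q\|_0 .
\]
The quantity $\lambda$ will bound $|\ell|$. Thus $E_2$ and $E_3$ compare the swirl and the vorticity with the level, while $E_1$ measures the distance of $q$ from its Taylor polynomial at the plane.

\begin{proposition}[Trapping]\label{prop:trap}
There are $K\ge1$ and $\epsilon_0,c>0$, depending only on $m$ and $\eta$, with the following property. Let $E=E_1+E_2+KE_3+K^2E_4$ and
\[
\mathcal T=\{(w,\rho,\eps)\in X_\alpha\times[0,1]:\ B\ne0,\ E<\epsilon_0\}.
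\]
An orbit of \eqref{eq:tau} that starts in $\mathcal T$ exists for all $\tau\ge0$ and satisfies $E(\tau)\le E(0)e^{-c\tau}$. Along it,
\begin{equation}\label{eq:trap1}
S-\eps^2Q=IB(1+O(E)),\qquad |\ell|\le C\lambda,\qquad h\le CE .
\end{equation}
Furthermore there is $B_*\ne0$ such that
\begin{equation}\label{eq:trap2}
\begin{gathered}
e^{(4-a)\tau}B=B_*(1+O(e^{-c\tau})),\qquad R\le Ce^{a\tau/2},\\
M\le Ce^{-(\beta+2+2\eta)\tau},\qquad |\ell|\le Ce^{-\kappa_\eta\tau}.
\end{gathered}
\end{equation}
The constants in \eqref{eq:trap2} are locally uniform on $\mathcal T$.
\end{proposition}

\begin{proof}
Let $\Sigma=\sum E_i$. By Lemma~\ref{lem:BS},
\[
|S-IB|\le CP,\qquad \eps^2|Q|\le C\eps^2\|w\|_0M\le CE_3|B|,\qquad |F_1|\le CM .
\]
This gives \eqref{eq:trap1} when $\Sigma$ is small. Then $|\ell|P\le CE_1M$, and \eqref{eq:jet} and \eqref{eq:Ms} yield
\begin{equation}\label{eq:BM}
B'/B=a-4+O(E_2^2),\qquad M'\le(-\beta-2-2\eta+C\Sigma)M .
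\end{equation}
Hence $\lambda'\le(-\kappa_\eta+C\Sigma)\lambda$.

Splitting at $y=1$ shows that $\|q\|_1\le|B|+P+\|q\|_0$. Therefore
\[
\eps^2\lambda^2(R^2+\|q\|_1)\le E_2^2+C(E_3+E_4).
\]
Lemma~\ref{lem:ineq} now gives
\begin{align*}
E_1'&\le(-2\eta+C\Sigma)E_1+C(E_2^2+E_3+E_4),\\
E_2'&\le(\tfrac a2-\kappa_\eta+C\Sigma)E_2,\\
E_3'&\le(-\kappa_\eta+C\Sigma)E_3+CE_4,\\
E_4'&\le(a-2-2\kappa_\eta+C\Sigma)E_4+CE_2^2E_3 .
\end{align*}
Each diagonal rate is at most $-c_0$, where $c_0=\min(2\eta,g/2)>0$. Thus
\[
E'\le-(c_0-C/K)E+C_KE^2 .
\]
Choosing $K$ large and then $\epsilon_0$ small gives $E'\le-cE$ on $\mathcal T$. Since $E$ is then integrable in $\tau$, \eqref{eq:BM} and the inequality for $R$ imply \eqref{eq:trap2}.

On a bounded time interval, \eqref{eq:wp} and \eqref{eq:qp} form a linear system with bounded coefficients. The same is then true of \eqref{eq:Ms} and \eqref{eq:Ps} with $s=\alpha$. So the $X_\alpha$ norm stays bounded, while $|S-\eps^2Q|$ stays away from zero. Hence the orbit is global.
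\end{proof}

\section{Selection of the blow-up rate}\label{sec:rate}

Let $\mathcal U$ be the set of triples $(w,\rho,\eps)$ whose orbit under \eqref{eq:tau} enters $\mathcal T$. By continuous dependence, $\mathcal U$ is open in $X_\alpha\times[0,1]$. Below, $c>0$ may decrease from line to line.

\begin{proposition}[Sharp asymptotics]\label{prop:rate}
On $\mathcal U$ the finite limit
\[
\Lambda=\lim_{\tau\to\infty}\tau^{-j}e^{\kappa\tau}\ell(\tau)
\]
exists, uniformly on compact subsets, and $\|w\|_0\le Ce^{-\beta\tau}$. If $\Lambda\ne0$, then
\[
\frac{\ell'}\ell=-\kappa+o(1)\quad(j=0),\qquad \frac{\ell'}\ell=-\kappa+\frac{1+o(1)}\tau\quad(j=1).
\]
\end{proposition}

\begin{proof}
A compact subset of $\mathcal U$ lies in $\mathcal T$ at some common time, so we may start in $\mathcal T$. The bounds and limits in Steps 1--3 are uniform on compact sets of data.

\emph{Step 1: bounds at the exponent $\bar\alpha$.} We have $|\ell_\eps|\|w\|_0\le CE$. So \eqref{eq:qp} gives $\|q\|_0\le Ce^{a\tau}$, and hence $\|q\|_1\le Ce^{a\tau}$. Let $(x_1,x_2)$ be either of the pairs
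\[
\bigl(e^{\beta\tau}\|w\|_0,\ e^{(2-a)\tau}\|q\|_0\bigr),\qquad
\bigl(e^{(\beta+2+2\bar\alpha)\tau}M_{\bar\alpha},\ e^{(4-a+2\bar\alpha)\tau}P_{\bar\alpha}\bigr).
\]
By \eqref{eq:trap2}, $|\ell|e^{\sigma\tau}\le Ce^{-2\eta\tau}$ and $|\ell|e^{(2-\beta)\tau}\le Ce^{(2\eta-g)\tau}$. Lemma~\ref{lem:ineq} and $\bar\alpha-\eta<1$ give
\begin{align*}
x_1'&\le Ce^{-c\tau}(1+x_1)+Ce^{-2\eta\tau}x_2,\\
x_2'&\le Ce^{-c\tau}x_2+Ce^{(2\eta-g)\tau}\bigl(x_1+e^{2(\bar\alpha-\eta)\tau}\bigr).
\end{align*}
By \eqref{eq:gap} we can choose $0<c_1<\min(2\eta,\,g-2(\bar\alpha-\eta))$. In terms of $x_1$ and $x_3=e^{(c_1-2\eta)\tau}x_2$, all coefficients and source terms on the right decay exponentially. So $x_1$ and $x_3$ are bounded.

The first pair gives $\|w\|_0\le Ce^{-\beta\tau}$. The second pair and the equation for $\tw$ show that
\begin{equation}\label{eq:H}
H:=e^{(\beta+2+2\bar\alpha)\tau}\frac{\tw}{y^{1+\bar\alpha}}\qquad\text{satisfies}\qquad |H|\le C,\quad |\D H|\le Ce^{-c\tau}.
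\end{equation}

\emph{Step 2: the limit of $H$.} The function $H(\tau,\cdot)$ is continuous at $y=0$, and by \eqref{eq:H} the value $H(\tau,0)$ has a limit $H_*$. Fix $y$ and $\tau_1$. The characteristic through $(\tau,y)$ is at a point $y_1\le e^{-(\tau-\tau_1)}y$ at time $\tau_1$, and
\[
|H(\tau,y)-H(\tau_1,y_1)|\le Ce^{-c\tau_1}.
\]
Letting $\tau\to\infty$ and then $\tau_1\to\infty$ gives $H(\tau,y)\to H_*$. For a compact set of data the functions $H(\tau_1,\cdot)$ are equicontinuous, so this limit is uniform in the data.

The positive weight $\varpi=2(m+3)I^{-1}k\jy^{-2}y^{1+\bar\alpha}$ is integrable, because $\bar\alpha<m+2$. Hence
\[
\mathcal J:=\int\varpi H\longrightarrow\mathcal J_*:=H_*\int\varpi .
\]

\emph{Step 3: a closed equation for $A$.} Put $\hat A=e^{(\beta+2+2\delta)\tau}A$ and $\hat F=e^{(\beta+2+2\delta)\tau}F_1/I$. By \eqref{eq:I}, \eqref{eq:trap1} and \eqref{eq:trap2},
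\begin{equation}\label{eq:Fhat}
\hat F=2m\hat A+e^{-2(\bar\alpha-\delta)\tau}\mathcal J,\qquad e^{\kappa\tau}\ell=\frac{\hat F}{B_*}\bigl(1+O(e^{-c\tau})\bigr).
\end{equation}
Insert $\ell B=I^{-1}F_1(1+O(e^{-c\tau}))$ into \eqref{eq:jet}. This gives
\begin{equation}\label{eq:Ahat}
\hat A'=-2(m-\delta)\hat A-e^{-2(\bar\alpha-\delta)\tau}\mathcal J+O(e^{-c\tau})(1+|\hat A|).
\end{equation}
There are three cases.
\begin{itemize}
\item If $\alpha<m$, then $\hat A\to-\mathcal J_*/(2(m-\alpha))$, $\hat A'\to0$ and $\hat F\to-\alpha\mathcal J_*/(m-\alpha)$.
\item If $\alpha=m$, then $\hat A'\to-\mathcal J_*$ and $\hat F/\tau\to-2m\mathcal J_*$.
\item If $\alpha>m$, then $\hat A$ has a limit $\hat A_*$, $\hat A'\to0$ and $\hat F\to2m\hat A_*$.
\end{itemize}
So $\Lambda$ exists, and
\begin{equation}\label{eq:sign}
\operatorname{sgn}\Lambda=-\operatorname{sgn}(B_*H_*)\quad(\alpha\le m),\qquad
\operatorname{sgn}\Lambda=\operatorname{sgn}(B_*\hat A_*)\quad(\alpha>m).
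\end{equation}

\emph{Step 4: the derivative of $\ell$.} For a weight $\psi$, passing to Lagrangian labels gives
\begin{equation}\label{eq:transport}
\frac d{d\tau}\int\psi f=\int\bigl(\psi_\tau+(\mathsf v\psi)_y\bigr)f+\int\psi\,\D f .
\end{equation}
Here $|\mathsf v|\le3y$ and $|\mathsf v_y|\le3$. Since $\int(\mathsf v\varpi)_y=0$, dominated convergence gives
\[
\mathcal J'=\int(\mathsf v\varpi)_y(H-H_*)+O(e^{-c\tau})\to0 .
\]
Hence $\hat F'=2m\hat A'+o(1)$.

Next, $|\tq|+|\D\tq|\le CE|B|y^{1+\eta}$. As $S=IB+\int k\tq$, we get $S'=(a-4+O(E))IB$.

To estimate $Q'$, apply \eqref{eq:transport} on $(0,y)$ or on $(y,\infty)$ to the integrals in \eqref{eq:BS}. This gives
\[
|\Psi_\tau|\le C(\|w\|_0+|\ell|\|q\|_0)\min(y^2,1).
\]
Since $\tV=\Psi/y+\int_0^y\Psi/y'^2$, it follows that $\|\tV_\tau\|_0\le C(\|w\|_0+|\ell|\|q\|_0)$. So the weight $\psi=nk'\tp+2k\tV$ satisfies
\[
|\psi|+|y\psi_y|\le Ck\|w\|_0,\qquad |\psi_\tau|\le Ck(\|w\|_0+|\ell|\|q\|_0).
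\]
Also $\int k(|w|+|\D w|)\le CM$. Thus \eqref{eq:transport} gives $\eps^2|Q'|\le C(E_3+E_4)|B|$.

Differentiating $\ell=F_1/(S-\eps^2Q)$, we conclude that
\[
\ell'/\ell=-\kappa+\hat F'/\hat F+O(e^{-c\tau}).
\]
When $\Lambda\ne0$, Step 3 shows that $\hat F'/\hat F$ is $o(1)$ for $j=0$ and $(1+o(1))/\tau$ for $j=1$.
\end{proof}

Let $\mathcal G\subset\mathcal U$ be the set on which $\Lambda>0$ and $\ell(\tau)>0$ for all $\tau\ge0$. Let $\mathcal B_\alpha\subset X_\alpha$ be the set of data whose solution from Proposition~\ref{prop:lwp} reaches a state with $(w,\rho,1)\in\mathcal G$.

\begin{theorem}[Stable blow-up]\label{thm:main}
Let $m\ge1$ and let $\alpha,\kappa,j$ be as in \eqref{eq:exponents}. The set $\mathcal B_\alpha$ is open in $X_\alpha$. It contains data with $\rho>0$, and $\mathcal B_2$ contains such data in $X_\infty$. For each datum in $\mathcal B_\alpha$ the solution is unique and has a finite lifespan $T$. As $t\uparrow T$ we have $\tau=\int_0^tL\to\infty$ and the following.
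\begin{enumerate}[(a)]
\item $1/L\sim\Lambda\tau^je^{-\kappa\tau}$ for some $\Lambda>0$, and $(T-t)L\to1/\kappa$.
\item If $j=0$, then $L^{-2}\,dL/dt\to\kappa$. If $j=1$, then
\[
\frac1{L^2}\frac{dL}{dt}=\kappa-\frac{1+o(1)}\tau,\qquad \kappa(T-t)L=1+\frac{1+o(1)}{|\log(T-t)|}.
\]
\item $\rho(t,0)=\rho(0,0)e^{a\tau}$, $\|\rho\|_0\le Ce^{a\tau}$, and
\[
\|V-\tfrac2nL\|_0+\|G-\tfrac{2m}nL\|_0+\|w\|_0\le Ce^{-\beta\tau}.
\]
\end{enumerate}
For $\alpha=2$ the rate is $\kappa=\kappa_m$, and $j=1$ exactly when $m=2$.
\end{theorem}

\begin{proof}
Suppose that a sequence converges to a point of $\mathcal G$. A tail of the sequence, together with the limit, is a compact subset of $\mathcal U$. By Proposition~\ref{prop:rate}, $\Lambda$ is continuous on this set. So there is $\tau_1$ such that all late members have $\Lambda>0$ and $\ell>0$ on $[\tau_1,\infty)$. On $[0,\tau_1]$ they have $\ell>0$ by continuous dependence. Hence $\mathcal G$ is open, and by Proposition~\ref{prop:lwp} so is $\mathcal B_\alpha$. The required data are constructed in Corollary~\ref{cor:examples}.

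Along an orbit in $\mathcal G$ we have $F_1=\ell(S-Q)\ne0$. So the orbit is the unique solution of \eqref{eq:phys}, and $T-t=\int_\tau^\infty\ell<\infty$. We have $L^{-2}\,dL/dt=-\ell'/\ell$ and $\ell=-\int_\tau^\infty\ell'$. Therefore Proposition~\ref{prop:rate} gives (a) and (b), since $\kappa\tau\sim|\log(T-t)|$. Part (c) follows from \eqref{eq:trap2}, Proposition~\ref{prop:rate} and Lemma~\ref{lem:BS}.
\end{proof}

\begin{remark}[Comparison with the formal prediction]
The formulas for $v_a$ and $u_a$ in the introduction are the cases $m=1,2$ with $\alpha=2$. For $m=2$, the law $u_a\propto(T-t)^{-1/4}$ of \cite{Shi} needs the logarithmic factor shown there. For $m\ne2$, Step 3 and the decay of $E$ establish the hypotheses (H1)--(H2) of \cite[Proposition~4.4]{Shi}.

In \cite{Shi} the level is normalized at $\theta=\frac\pi4$. By \eqref{eq:trap1} and Step 4, this changes $L$ and $dL/d\tau$ by $O(e^{-c\tau}L)$, which does not affect (a) or (b).
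\end{remark}

\begin{remark}[The vorticity in three dimensions]
Let $m=2$ and $\min\rho>0$. The components of the vorticity are $-U_y$, $-w$ and $2U-yU_y$. Along characteristics $\rho\asymp e^{a\tau}$, and \eqref{eq:qp} gives $\|q\|_0+\|q\|_{-1}\le Ce^{a\tau}$. So the maximum of the vorticity is comparable to $u_a$. It is integrable in time because $\kappa>a/2$, although the velocity gradient is not.
\end{remark}

\section{Small vorticity and a continuum of rates}\label{sec:small}

Let $(\bar w,\bar\rho)\in X_\alpha$, and put $\bar q=\bar\rho_y$ and $k_\tau(\xi)=\xi(1+e^{4\tau}\xi^2)^{-(m+3)/2}$. Assume that
\begin{equation}\label{eq:nondeg}
\bar B:=\bar q_y(0)\ne0,\qquad \int k_\tau\bar q\ne0\quad\text{for all }\tau\ge0 .
\end{equation}
This holds, for example, if $\bar B>0$ and $\bar\rho$ is increasing. Define
\[
b(\tau)=\frac{\int k_\tau\bar w}{\int k_\tau\bar q},\qquad f=\bar w-\frac{\bar w_y(0)}{\bar B}\bar q,\qquad
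\Gamma=\begin{cases}f^\sharp(0),&\alpha\le m,\\ \int\xi^{-m-2}f\,d\xi,&\alpha>m.\end{cases}
\]

\begin{lemma}[The case $\eps=0$]\label{lem:linear}
Under \eqref{eq:nondeg} we have $(\bar w,\bar\rho,0)\in\mathcal U$. Its orbit has $\ell=e^{-\sigma\tau}b'(\tau)$ and $\operatorname{sgn}\Lambda=-\operatorname{sgn}(\bar B\Gamma)$.
\end{lemma}

\begin{proof}
For $\eps=0$, the functions
\[
\rho=e^{a\tau}\bar\rho(e^{-2\tau}y),\qquad w=e^{-\beta\tau}(\bar w-b\bar q)(e^{-2\tau}y),\qquad \ell=e^{-\sigma\tau}b'
\]
solve the transport equations in \eqref{eq:tau}. The definition of $b$ is exactly the condition $\int kw=0$, and $b(0)=0$. Moreover $S=e^{(a+2)\tau}\int k_\tau\bar q\ne0$ and $E=E_1=e^{-2\eta\tau}E_1(0)$. So the orbit enters $\mathcal T$, and $e^{(4-a)\tau}B=\bar B$.

By \eqref{eq:trap2}, $\bar w_y(0)-b\bar B=e^{(\beta+2)\tau}A\to0$. Thus $\bar w-b\bar q\to f$, and for $\alpha\le m$ we get $H_*=f^\sharp(0)$. For $\alpha>m$, dominated convergence gives $e^{6\tau}\int k_\tau\bar q\to I\bar B$ and $e^{2(m+3)\tau}\int k_\tau f\to\Gamma$. Hence
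\[
\hat A=-e^{2m\tau}\bar B\,\frac{\int k_\tau f}{\int k_\tau\bar q}\longrightarrow-\frac\Gamma I .
\]
Now apply \eqref{eq:sign}.
\end{proof}

\begin{theorem}[Explicit criterion]\label{thm:small}
Assume \eqref{eq:nondeg} and $b'(0)>0$. For every sufficiently small $\eps>0$, the solution of \eqref{eq:phys} with datum $(\eps\bar w,\bar\rho)$ has $L\to+\infty$ at a time $T=O(\eps)$. Moreover:
\begin{enumerate}[(i)]
\item If $b'>0$ on $[0,\infty)$ and $\bar B\Gamma<0$, then the datum lies in $\mathcal B_\alpha$, and $T/\eps\to\int_0^\infty e^{-\sigma\tau}b'\,d\tau$ as $\eps\to0$.
\item If $b'$ vanishes somewhere and its first zero is simple, then $\tau$ stays bounded, $(w,\rho)$ converges in $X_\alpha$ as $t\uparrow T$, and $L\sim c(T-t)^{-1/2}$ for some $c>0$. The same holds for all nearby data.
\end{enumerate}
\end{theorem}

\begin{proof}
Since $\mathcal U$ is open, it contains $(\bar w,\bar\rho,\eps)$ for small $\eps$. These orbits have $\ell(0)>0$ and satisfy $|\ell|\le Ce^{-\kappa_\eta\tau}$ uniformly in $\eps$. Let $\tau_\eps\le\infty$ be the first zero of $\ell$. Then $T=\eps\int_0^{\tau_\eps}\ell=O(\eps)$, and $L=1/(\eps\ell)\to\infty$ as $\tau\uparrow\tau_\eps$.

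In case (i), Lemma~\ref{lem:linear} gives $(\bar w,\bar\rho,0)\in\mathcal G$. As $\mathcal G$ is open, it contains $(\bar w,\bar\rho,\eps)$ for small $\eps$. The scaling $(w,\ell)\mapsto(\eps w,\eps\ell)$ maps this orbit to that of $(\eps\bar w,\bar\rho,1)$ and preserves each $E_i$. So the datum lies in $\mathcal B_\alpha$. The limit of $T/\eps$ follows by dominated convergence.

In case (ii), the simple first zero of $\ell$ persists under small changes of $\eps$ and of the data. Near it, $\ell\sim c'(\tau_\eps-\tau)$ and $T-t\sim\frac12\eps c'(\tau_\eps-\tau)^2$. The orbit of \eqref{eq:tau} is continuous at $\tau_\eps$.
\end{proof}

\begin{corollary}[Examples and the range of rates]\label{cor:examples}
Let $\bar\rho=1-c_*\cos2\theta$ with $0<c_*<1$. Let $\bar w=(c_\alpha-y^\alpha)\bar q$, where $c_\alpha$ is fixed by $\int k\bar w=0$. Then $(\eps\bar w,\bar\rho)\in\mathcal B_\alpha$ for all small $\eps>0$, and this datum is smooth if $\alpha=2$. Consequently every rate in $(\max(\frac a2,\sigma),\kappa_m]$ is attained on an open subset of some $X_\alpha$.
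\end{corollary}

\begin{proof}
Here $\bar q=4c_*y\jy^{-4}>0$, so \eqref{eq:nondeg} holds with $\bar B>0$. Since $f=-y^\alpha\bar q$, we have $\Gamma<0$.

With respect to the probability measure proportional to $k_\tau\bar q\,d\xi$, the number $b'(\tau)$ is the covariance of the functions
\[
\frac{\bar w}{\bar q}=c_\alpha-\xi^\alpha\qquad\text{and}\qquad \partial_\tau\log k_\tau=-\frac{2(m+3)e^{4\tau}\xi^2}{1+e^{4\tau}\xi^2}.
\]
Both are strictly decreasing, so $b'>0$ by Chebyshev's integral inequality. Thus Theorem~\ref{thm:small}(i) applies. For $\alpha=2$ we have $\bar w=2c_*\sin2\theta\,(c_2\cos^2\theta-\sin^2\theta)$, so the datum is in $X_\infty$. The range of rates is the range of $\kappa$ in \eqref{eq:exponents}.
\end{proof}

\begin{remark}[The physical cases]
For $\alpha=2$ one has $c_2=3/(m+2)$, and $\mathcal W$ is a positive multiple of $-\cos2\theta$ plus a constant. With $c_*=0.9$ this is datum (ii) of \cite[Table~1]{Shi} with a reduced meridian amplitude.

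For 3D Euler and $0<\alpha<2$ we obtain
\[
v_a\sim\frac1{(2+3\alpha)(T-t)},\qquad u_a\sim c(T-t)^{-2/(2+3\alpha)} .
\]
For Boussinesq and $\frac34<\alpha<1$ we obtain $\kappa=2\alpha-1$. In both cases $\kappa$ comes arbitrarily close to $a/2$. A law $L\asymp e^{\kappa\tau}$ with $\kappa\le a/2$ would not have $u_a/v_a\to0$.
\end{remark}

\begin{remark}[The square-root case occurs]
Keep $\bar\rho$ as above. The functions $k_\tau$, $\partial_\tau k_\tau$ and $\partial_\tau^2k_\tau$ at $\tau=0$ are linearly independent. So the triple $(b(0),b'(0),b''(0))$ can be prescribed by choosing $\bar w\in C_c^\infty(0,\infty)$. Let $\bar w_0$ give $(0,0,-1)$ and let $\bar w_1$ give $(0,1,0)$. Then $\bar w_0+s\bar w_1$ satisfies the hypothesis of Theorem~\ref{thm:small}(ii) for small $s>0$.
\end{remark}

\section{Data of arbitrary size}\label{sec:large}

We first show that the degenerate case $\Lambda=0$ is exceptional.

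\begin{lemma}[Genericity of $\Lambda\ne0$]\label{lem:generic}
The set $\mathcal N$ of pairs $(w,\rho)$ with $(w,\rho,1)\in\mathcal T$ and $\Lambda=0$ is nowhere dense in $X_\alpha$. For $\alpha=2$, the set $\mathcal N\cap X_\infty$ is nowhere dense in $X_\infty$.
\end{lemma}

\begin{proof}
Fix $(w,\rho,1)\in\mathcal T$. We claim that $\eps\mapsto\Lambda(w,\rho,\eps)$ extends holomorphically to $|\eps|<1$.

The Lagrangian form of \eqref{eq:tau} is holomorphic in $(J,\omega,\eps)$ as long as $|\arg J|<\pi/8$. For complex $\eps$, regard the unknowns as functions on the curve $Y([0,\infty))$. Put $\partial_y=J^{-1}\partial_\xi$, integrate along the curve, and use $|y|$ in the norms and $|\eps|$ in the $E_i$. On the curve,
\[
|dy|\le2\,d|y|,\qquad |1+y^2|\ge c(1+|y|^2),
\]
and by Cauchy's theorem the integrals in \eqref{eq:I} are unchanged. Hence Lemmas~\ref{lem:BS} and~\ref{lem:ineq} and Proposition~\ref{prop:trap} hold with the same proofs. We take $K$ and $\epsilon_0$ to be chosen for this complex version from the start.

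The condition on $J$ persists. Indeed $\partial_\tau\log J=2+n\ell_\eps\tV(Y)$, so $|\arg J|\le n\int h\,d\tau\le C\epsilon_0$, which we may assume to be less than $\pi/16$. So the orbits are global, and $\ell(\tau)$ is holomorphic in $\eps$ for each $\tau$. Step 1 of Proposition~\ref{prop:rate}, together with \eqref{eq:Fhat} and \eqref{eq:Ahat}, bounds $\tau^{-j}e^{\kappa\tau}\ell$ uniformly for $\tau\ge1$ and $|\eps|<1$. These functions converge for $\eps\in[0,1)$, and Vitali's theorem proves the claim.

Since $\Lambda$ is continuous on the open set $\mathcal T$, it remains to exclude a nonempty open set $O\subset\mathcal N$. For $(w,\rho)\in O$ and $\eps<1$ close to $1$, scaling gives
\[
\Lambda(w,\rho,\eps)=\eps^{-1}\Lambda(\eps w,\rho,1)=0 .
\]
By analyticity, $\Lambda(w,\rho,0)=0$. Condition \eqref{eq:nondeg} holds, because $S\ne0$ along the orbit of $(w,\rho,0)\in\mathcal T$. Lemma~\ref{lem:linear} then shows that $\Gamma=0$ on $O$.

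For fixed $\rho$, however, $\Gamma$ is a nonzero linear functional of $w$ on $\{\int kw=0\}$. If $\alpha\le m$, test it on a function equal to $y^{1+\alpha}$ near $0$. If $\alpha>m$, use functions in $C_c^\infty(0,\infty)$ and the linear independence of $k$ and $y^{-m-2}$. For $\alpha=2$ these test functions can be taken smooth. This is a contradiction in both spaces.
\end{proof}

We call a solution on $[0,T)$, $T\le\infty$, \emph{strain dominated} if $L>0$ near $T$ and, as $t\uparrow T$,
\begin{equation}\label{eq:dominated}
\tau\to\infty,\qquad \frac{\|V-v_a\|_0+\|\rho\|_0^{1/2}}{L}\to0 .
\end{equation}
This is the regime of \cite[Proposition~4.2]{Shi}, with $V$ in place of $\mathcal W$ and $\|\rho\|_0$ in place of $\rho_0$. No rate is assumed in \eqref{eq:dominated}. Theorem~\ref{thm:small}(ii) shows that the condition $\tau\to\infty$ cannot be omitted. All solutions in Theorem~\ref{thm:main} are strain dominated.

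\begin{theorem}[Universality of the rate]\label{thm:universal}
Assume \eqref{eq:exponents} and $2\delta>|\nu|$. For $\alpha=2$ this means $1\le m<2+2\sqrt3$.
\begin{enumerate}[(i)]
\item Let a solution with $B\ne0$ at $t=0$ be strain dominated. Then $T<\infty$, and $\tau^{-j}e^{\kappa\tau}/L$ has a finite limit $\Lambda\ge0$. If $\Lambda>0$, conclusions (a)--(c) of Theorem~\ref{thm:main} hold.
\item There is a meagre set $\mathcal Z\subset X_\alpha$ with the following property. If the datum is not in $\mathcal Z$ and the solution from Proposition~\ref{prop:lwp} is strain dominated, then the datum lies in the open set $\mathcal B_\alpha$. For $\alpha=2$, the set $\mathcal Z\cap X_\infty$ is meagre in $X_\infty$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Near $T$ the solution satisfies \eqref{eq:tau} with $\eps=1$. We show that it enters $\mathcal T$. Since $\rho\not\equiv0$, we have $R>0$. By \eqref{eq:dominated}, $h\to0$ and $\ell R\to0$. Hence $R'/R=\frac a2+o(1)$ and $\ell\le e^{(-a/2+o(1))\tau}$.

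Let $\gamma_+$ and $\gamma_-$ be the larger and the smaller of $-\beta$ and $\frac a2-2$. Then $\gamma_+-\gamma_-=|\nu|$ and $\gamma_+<\frac a2$. Put
\[
N_p=\|w\|_p+\frac{\|q\|_p}R\quad(p=0,1),\qquad N=M+\frac PR,\qquad N_*=|A|+\frac{|B|}R .
\]
In these variables the coupling terms in \eqref{eq:wp} and \eqref{eq:qp} carry the factor $\ell R=o(1)$. So $N_p'\le(\gamma_+-2p+o(1))N_p$, and in particular $N_0/R\to0$ and $\ell N_1\to0$. Using $\ell N_1\to0$ in \eqref{eq:Ms} and \eqref{eq:Ps}, we get
\[
N'\le(\gamma_+-2-2\eta+o(1))N .
\]
Thus also $N/R\to0$.

In physical time, \eqref{eq:jet} is a homogeneous linear system for $(A,B)$, so $N_*$ never vanishes. It also gives the lower bound
\[
N_*'\ge(\gamma_--2-o(1))N_* .
\]
Since $2\eta>|\nu|$, we conclude that $N/N_*\to0$.

By Lemma~\ref{lem:BS}, the solvability condition gives $|A|\le CN$. Hence $|B|/R\ge N_*/2$ for large $\tau$. Therefore
\[
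E_1+E_2=\frac{RN}{|B|}\le\frac{2N}{N_*},\qquad E_3\le E_2\frac{N_0+N}R,\qquad E_4\le E_2^2\frac{N_0}R ,
\]
and all three expressions tend to zero. So the solution enters $\mathcal T$. Now Proposition~\ref{prop:rate} and the proof of Theorem~\ref{thm:main} apply.

(ii) Let $\Phi_t$ be the flow of Proposition~\ref{prop:lwp}. It is a homeomorphism between open subsets of $X_\alpha$, and likewise of $X_\infty$. By Lemma~\ref{lem:generic}, the set
\[
\mathcal Z=\{B=0\}\cup\bigcup_{t\in\mathbb Q,\ t\ge0}\Phi_t^{-1}(\mathcal N)
\]
is meagre. Suppose that the datum is not in $\mathcal Z$ and that the solution is strain dominated. By (i), at a rational time close to $T$ the state lies in $\mathcal T$, with $\ell>0$ from then on and $\Lambda\ge0$. The state is not in $\mathcal N$, so $\Lambda>0$ and it lies in $\mathcal G$.
\end{proof}

\section{General parameters and odd dimensions}\label{sec:general}

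\begin{remark}[Unequal scaling parameters]
Denote the three scaling parameters of \cite[Section~6]{Shi} by $(\lambda_0,a_0,b_0)$. The first only rescales time. The other two enter through the compatibility condition $\partial_yA_2=(a_0/b_0)\,y^2\partial_yA_3$ of \cite[Proposition~6.1(ii)]{Shi}, where $A_2,A_3$ are the acceleration terms defined there. Everywhere else $y$ occurs only through $\sin2\theta\,\partial_\theta=2y\partial_y$.

The substitution $y\mapsto\sqrt{a_0/b_0}\,y$ therefore reduces the system to \eqref{eq:phys}, and it preserves $X_\alpha$-regularity and smoothness. So all results above hold for all positive parameters. This also gives the vorticity form asked for in open problem (4) of \cite{Shi}.
\end{remark}

\begin{remark}[Euler flows with swirl in odd dimensions]
The proofs use the coefficient $m^2$ in the equation for $\rho$ only through $m^2=na/2$ and $a>0$. They remain valid for any $a>0$, with $\sigma=a+\beta-2$ and $\nu=\sigma-a/2$.

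Let $d=m+1\ge3$ be odd. On $\R^d=\mathbb C^{m/2}\times\R$ consider the velocity $((-V+iU)x',zG)$, where $V,U,G$ depend on $t$, $r=|x'|$ and $z$. Since $(-V+iU)^2=V^2-U^2-2iUV$, the Euler equations become \eqref{eq:Em} with $\D_t\rho=4V\rho$. Thus $a=8/d$ and $\nu=0$, and Theorems~\ref{thm:main}, \ref{thm:small} and~\ref{thm:universal} apply in every odd dimension. For smooth profiles,
\[
\kappa=\frac{4(d+1)}d,\qquad (T-t)\,v_a\to\frac1{2(d+1)} .
\]
\end{remark}

\section{Conclusion and open problems}\label{sec:concl}

The blow-up predicted in \cite{Shi} occurs for an open set of data, for every $m\ge1$. In the two physical cases, $\kappa_m$ is the generic rate of all strain-dominated blow-ups with smooth profiles. The rate comes from the scalar equation \eqref{eq:Ahat}, which is resonant when the regularity $\alpha$ at the plane equals $m$. Smooth 3D Euler profiles lie exactly at this resonance. The following questions remain.

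\begin{enumerate}[(1)]
\item \emph{Specific large data.} We have not verified that the data of order one computed in \cite{Shi} are strain dominated. By the openness of $\mathcal B_\alpha$, membership is stable for those that belong to it.
\item \emph{Degenerate solutions.} When $\Lambda=0$ we only know that the level grows faster in $\tau$ than in Theorem~\ref{thm:main}. We have not determined the possible rates, nor treated universality for $m\ge2+2\sqrt3$.
\item \emph{Other singularities.} We do not know whether every singularity of \eqref{eq:phys} is either strain dominated or has $F_1\to0$ at a finite value of $\tau$.
\item \emph{Finite energy.} It remains open whether these solutions describe the behaviour at the origin of solutions of finite energy.
\end{enumerate}

\begin{thebibliography}{99}
\bibitem{ABC} L. Alp\"oge, T. Buckmaster and M. P. Coiculescu, \emph{Finite-time singularity formation for the three-dimensional Euler equations}, arXiv:2611.26772.
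\bibitem{BHI} R. Bianchini, L. E. Hientzsch and F. Iandoli, \emph{Strong ill-posedness in $L^\infty$ of the 2d Boussinesq equations in vorticity form and application to the 3d axisymmetric Euler equations}, arXiv:2303.16167.
\bibitem{EM} D. G. Ebin and J. Marsden, \emph{Groups of diffeomorphisms and the motion of an incompressible fluid}, Ann. of Math. 92 (1970), 102--163.
\bibitem{Elgindi} T. M. Elgindi, \emph{Finite-time singularity formation for $C^{1,\alpha}$ solutions to the incompressible Euler equations on $\R^3$}, Ann. of Math. 194 (2021), 647--727.
\bibitem{EJ1} T. M. Elgindi and I.-J. Jeong, \emph{Finite-time singularity formation for strong solutions to the axi-symmetric 3D Euler equations}, Ann. PDE 5 (2019).
\bibitem{EJ2} T. M. Elgindi and I.-J. Jeong, \emph{Finite-time singularity formation for strong solutions to the Boussinesq system}, Ann. PDE 6 (2020).
\bibitem{EK} T. M. Elgindi and K. R. Shikh Khalil, \emph{Strong ill-posedness in $L^\infty$ for the Riesz transform problem}, arXiv:2207.04556.
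\bibitem{Miller} E. Miller, \emph{Finite-time blowup for smooth solutions of the Navier--Stokes equations on the whole space with linear growth at infinity}, arXiv:2103.12237.
\bibitem{OpenAI} OpenAI, \emph{Finite time blowup for the Euler equation}, preprint, September 2026.
\bibitem{SWZ} F. Shao, D. Wei and Z. Zhang, \emph{Finite-time blow-up for axisymmetric Euler equations with swirl}, arXiv:2612.10322.
\bibitem{Shi} Y. Shi, \emph{Finite-time blow-up of the unified $\theta$-dependent apex dynamics for the 3D axisymmetric Euler equations and the 2D inviscid Boussinesq equations}, arXiv:2604.01244, version of November 27, 2026.
\bibitem{Yang} C. Yang, \emph{Finite-time blow-up with bounded vorticity for the three-dimensional incompressible Euler equations}, arXiv:2612.32830.
\end{thebibliography}

\end{document}
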